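\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\M}{{\cal M}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bK}{{\bf K}}

\begin{document}

\title{\large\bf The Entropy Cost of a Higgs Phase of Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scalar that keeps rolling in an expanding universe would break Lorentz
invariance forever and could serve as dark energy. Graesser, Low and Wise
showed that this does not happen at the classical level for scalars with
standard kinetic terms. We study the question in an arbitrary quantum field
theory on de Sitter space that has a Bunch--Davies vacuum, at any coupling. We
prove that Lorentz violation requires entropy production. If a boost with
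velocity $2\beta/(1+\beta^2)$ reduces the fidelity of the state of a Hubble
patch to $F$, the patch must lose relative entropy at a rate of at least
$2\pi^2(1-\beta)(1-F)/\beta$ per $e$-fold. The coefficient $2\pi^2$ is optimal.
Lorentz violation integrated over the whole future is therefore bounded by the
initial relative entropy, with no dependence on masses or couplings. In
particular no such theory has a permanent ghost condensate. Gravity is treated
as a fixed background.
\end{abstract}

\newpage

\section{Introduction}

The simplest account of the accelerating universe is a cosmological constant,
which leaves all local Lorentz frames equivalent. Ghost condensation, or the
Higgs phase of gravity \cite{ghost}, gives the same late expansion but has a
preferred frame. It is built on a scalar with a shift symmetry and Lagrangian
$P(X)$, where $X=(\partial_\mu\phi)^2$. For homogeneous fields in an FRW
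universe, charge conservation gives $P'(X)\dot\phi\propto a^{-3}$. If $P$ has a
minimum at $X=c^2>0$, nearby solutions approach
\beq
\phi=ct~,\qquad \rho+p=2XP'(X)=0~. \label{condensate}
\eeq
The metric tends to de Sitter space, while $\partial_\mu\phi$ picks out a rest
frame for all time.

Graesser, Low and Wise \cite{GLW} asked whether $\phi$ can be the Goldstone
boson of a conventional field theory. For scalars $\chi_i$ with charges $q_i$,
standard kinetic terms and any $U(1)$ invariant potential, they proved that
classically
\beq
P'(X)=\sum_i q_i^2|\chi_i|^2~, \label{GLW}
\eeq
which cannot vanish while the symmetry is broken. They also gave a large $N$
model in which fermion loops do produce a minimum, although the fermion masses
must lie near the cutoff and there is a gradient instability. O'Connell found
that the effect is absent with a lattice regulator \cite{OConnell}. Later work
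has examined completions by the Abelian Higgs model \cite{BTV} and extensions
with a fundamental preferred frame \cite{IS}. Causality now gives strong
constraints on Goldstone bosons in flat space \cite{CJS,CMM}. These apply at
energies well above the Hubble rate $H$, and do not determine what happens as
$t\to\infty$.

Two other lines of work concern late times. Arkani-Hamed et al.\ \cite{ADNTV}
showed that in non-eternal inflation obeying the null energy condition, the
horizon entropy grows by at least one unit per $e$-fold. Ghost inflation
\cite{ghostinf} is an exception to their bound, and its thermodynamic status
has been debated \cite{DS,JMSW}. There are also quantum no-hair theorems, in
which correlators approach their Bunch--Davies values. They hold to all orders
for massive scalars \cite{Hollands,MM}, and a general mixing property of the
vacuum is known \cite{BB}. The rate of approach depends on the theory. This is
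unavoidable, since a field of mass $m\ll H$ needs $3H^2/m^2$ $e$-folds to relax.

In this paper we show that Lorentz violation, unlike other departures from the
vacuum, obeys a bound that is the same in every theory. Our main result,
Eq.~(\ref{main}), limits how well a state can be distinguished from its boosted
image by the entropy that it produces. It is nonperturbative and its
coefficient is optimal. It needs neither a Lagrangian nor an assumed energy
condition. The qualitative statement that Lorentz violation fades is expected
from the no-hair theorems. What is new is the quantitative bound.

The proof uses half-sided modular inclusions \cite{Wiesbrock}, the formula for
the derivative of relative entropy proposed by Wall \cite{Wallant} and proved by
Ceyhan and Faulkner \cite{CF}, and the idea behind the Margolus--Levitin speed
limit \cite{ML}. The closest earlier inequality that we know is due to Faulkner,
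Hollands, Swingle and Wang \cite{FHSW}. They bounded an averaged fidelity under
the translations that come with a modular inclusion. In a nonconformal theory on
de Sitter space those translations are not isometries, and their action on low
energy fields is not known. Our bound concerns an isometry, so the effective
theory can be used to evaluate it.

We first state the bound and show that a free field saturates it. Then we prove
it in general and apply it to ghost condensation. An approximation argument is
left to the Appendix.

\section{Boosts in de Sitter Space}
\label{setup}

Set $H=1$, so that $t$ counts $e$-folds, and write the metric as
$(d\eta^2-d\bx^2)/\eta^2$ with $\eta=-e^{-t}$. An observer at $\bx=0$ receives
signals from the static patch $|\bx|<-\eta$. It is convenient to use there the
coordinates
\beq
\tau=\frac{-\eta}{\eta^2-\bx^2}~,\qquad \by=\frac{\bx}{\eta^2-\bx^2}~,\qquad
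ds^2=\frac{d\tau^2-d\by^2}{\tau^2}~.
\eeq
The static patch is $|\by|<\tau$, and $\tau=e^t$ on the worldline. The half
space $\tau>0$ is the whole past of the worldline in global de Sitter space. Two
kinds of isometry are manifest. The dilation $(\tau,\by)\to e^s(\tau,\by)$
advances $t$ by $s$. The shift $\by\to\by+\bb$ is a special conformal
transformation of the original coordinates.

The shift acts on a cosmological medium as a boost. To see this, note that FRW
time is
\beq
t=\ln\frac{\tau^2-\by^2}{\tau}~. \label{time}
\eeq
At the point $(\tau,\bb)$ the comoving frame, which points along
$\partial^\mu t$, moves relative to the line $\by=\bb$ with speed
\beq
v=\frac{2\beta}{1+\beta^2}~,\qquad \beta\equiv\frac{|\bb|}{\tau}~.
\eeq

Let $C(\tau,\bb)$ be the set of points $(\tau',\by)$ with
$\tau'-\tau>|\by-\bb|$. Let $\M(\tau,\bb)$ be its von Neumann algebra of
observables, and put $\M(\tau)=\M(\tau,0)$. Then $\M(0)$ belongs to the static
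patch. For $\tau=e^t$, the cone $C(\tau,0)$ is the causal diamond of a ball of
Hubble radius at time $t+\ln2$. It contains the events that the observer can
both influence and see after time $t$. We make three assumptions.
\begin{enumerate}
\item[(i)] Larger regions have larger algebras. The connected de Sitter group
acts geometrically through a strongly continuous unitary representation, which
fixes a unit vector $\Omega$. We write $D(s)$ for the dilations and
$G(\bb)=e^{-i\bb\cdot\bK}$ for the shifts.
\item[(ii)] $\Omega$ is cyclic for each $\M(\tau,\bb)$ (the Reeh--Schlieder
property).
\item[(iii)] On $\M(0)$, the state $\omega_0$ given by $\Omega$ is thermal for
$D(s)$ at the temperature $H/2\pi$. Equivalently, $\Omega$ is separating for
$\M(0)$ and its modular operator obeys $\Delta^{is}=D(-2\pi s)$.
\end{enumerate}
These are the standard properties of a Bunch--Davies vacuum \cite{GH,BEM,BB}.
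They do not restrict the field content or the couplings.

Let $\omega$ be any normal state on $\M(\tau_0)$, with $\tau_0=e^{t_0}$. It need
not be pure, homogeneous or stable, and it may have been prepared by any earlier
history. We use two measures of it. The first is its relative entropy with
respect to the vacuum \cite{Araki},
\beq
S(\tau)=S(\omega\|\omega_0)_{\M(\tau)}~,\qquad
\sigma(t)=-\frac{d}{dt}S(e^t)~.
\eeq
Since the algebras shrink with time, $S$ cannot increase. So the entropy
production $\sigma$ exists for almost all $t$ and is nonnegative.

The second compares $\omega$ with the boosted state
\beq
\omega_\bb(A)=\omega\big(G(\bb)AG(\bb)^\dagger\big)~,
\eeq
which is defined on $\M(\tau)$ for $|\bb|\le\tau-\tau_0$. The fidelity of two
states is the largest overlap $|\langle\Psi|\Phi\rangle|$ of vectors that
represent them \cite{Uhlmann}. It is one when the states agree, and near zero
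when a single measurement tells them apart. Let $F(\tau,r)$ be the fidelity of
$\omega$ and $\omega_\bb$ on $\M(\tau)$, averaged over the directions of $\bb$
with $|\bb|=r$. For an isotropic state the average is unnecessary.

Our main result is the following. {\em Assume (i)--(iii), and let
$S_0\equiv S(\tau_0)$ be finite. Then for $r>0$ and
$\tau_0\le\tau_1<\tau_2\le\tau-r$,}
\beq
1-F(\tau,r)\;\le\;\frac{r}{2\pi^2}\,
\frac{S(\tau_1)-S(\tau_2)}{\tau_2-\tau_1}~. \label{main}
\eeq
{\em The coefficient $1/2\pi^2$ cannot be lowered.}

It is useful to restate this at fixed velocity. Define
$F_t(\beta)=F(e^t,\beta e^t)$ for $0<\beta<1$. Taking $\tau_2=\tau-r$ and
$\tau_1\to\tau_2$ gives, for almost all $t>t_0$,
\beq
\sigma(t)\;\ge\;2\pi^2\,\frac{1-\beta}{\beta}\,
\big[1-F_{t+\ell}(\beta)\big]~,\qquad \ell\equiv-\ln(1-\beta)~. \label{rate}
\eeq
Since $\int_{t_0}^\infty\sigma\,dt\le S_0$,
\beq
\int_{t_0+\ell}^\infty dt\,\big[1-F_t(\beta)\big]\;\le\;
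\frac{\beta}{1-\beta}\,\frac{S_0}{2\pi^2}~. \label{budget}
\eeq
For $\beta\le1/8$ and $t\ge t_0+1$ we may instead take $\tau_1=\tau/e$ and
$\tau_2=(1-\beta)\tau$. Then $\tau_2-\tau_1>\tau/2$, and
\beq
1-F_t(\beta)\;\le\;\frac{\beta}{\pi^2}\big[S(e^{t-1})-S(e^t)\big]~.
\label{efold}
\eeq
Hence $F_t(\beta)\to1$ as $t\to\infty$. This last conclusion holds even if $S_0$
is infinite, because states of finite entropy are norm dense among normal states
and fidelity is uniformly continuous in norm.

\section{Free Fields}
\label{free}

We begin with an example, which shows that (\ref{main}) can be saturated. A
conformally coupled scalar is $\tau$ times a massless Minkowski field $\varphi$
in the coordinates $(\tau,\by)$, and $\Omega$ is the Minkowski vacuum. Here
$\bK$ is the momentum. Call the energy $E$. The modular flow of a forward cone
is the dilation about its tip \cite{HisL}, so the modular operator of $\M(\tau)$
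satisfies
\beq
\ln\Delta_\tau=\ln\Delta+2\pi\tau E~. \label{freemod}
\eeq

Take a real smooth function $\chi(\tau)\ne0$ supported in $2<\tau<3$, and the
sources
\beq
j=N_k\,\chi(\tau)\cos(k\tau)\,\delta^3(\by)~,\qquad
\tilde\jmath=N_k\,\chi(\tau)\sin(k\tau)\,\delta^3(\by)~.
\eeq
Choose $N_k$ so that the one-particle vector $f=\varphi(j)\Omega$ has unit norm.
As $k\to\infty$, $f$ is an isotropic wave packet with $E=|\bK|=k+O(1)$, and
$\tilde f=\varphi(\tilde\jmath)\Omega=if+o(1)$.

Let $\omega$ be the coherent state $\psi=e^{i\epsilon\varphi(j)}\Omega$. For
$\tau\le2$ it is made by a unitary in $\M(\tau)$, and so
$S(\tau)=-\langle\psi|\ln\Delta_\tau|\psi\rangle$. By (\ref{freemod}),
\beq
-S'(\tau)=2\pi\langle\psi|E|\psi\rangle=2\pi\epsilon^2k\,[1+o(1)]~.
\eeq
Choose $\tau_1=1/2$, $\tau_2=1$, $r=\pi/k$ and $\tau=1+r$. The right side of
(\ref{main}) is then $\epsilon^2[1+o(1)]$.

Next we bound the left side from below. The state $\omega_\bb$ is coherent with
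profile $G(\bb)^\dagger f$. The difference $d=f-G(\bb)^\dagger f$ obeys
\beq
\|d\|^2=2-2\Big\langle f\Big|\frac{\sin r|\bK|}{r|\bK|}\Big|f\Big\rangle
=2+o(1)~.
\eeq
For large $k$ the field
$A=\varphi(\tilde\jmath)-G(\bb)^\dagger\varphi(\tilde\jmath)G(\bb)$ can be
measured in $C(\tau,0)$, and $A\Omega=id+o(1)$. In both states $A$ is Gaussian
with variance $\|A\Omega\|^2=2+o(1)$. The two means differ by
$2\epsilon|{\rm Im}\langle A\Omega|d\rangle|=4\epsilon[1+o(1)]$. Fidelity is at
most the overlap $\int\sqrt{pp'}$ of the outcome distributions of any
measurement. For Gaussians with variance $w$ whose means differ by $u$, the
overlap is $e^{-u^2/8w}$. Therefore
\beq
1-F(\tau,r)\ge1-e^{-\epsilon^2[1+o(1)]}~.
\eeq
Letting $k\to\infty$ and $\epsilon\to0$, we see that (\ref{main}) would fail
with any smaller coefficient.

Two features of this example matter. Boosts are controlled by the energy, since
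$|\bK|\le E$, and the energy is measured by $-S'$. Versions of both hold in any
theory.

\section{Interacting Fields}
\label{proof}

Without conformal symmetry, translation in $\tau$ is not a symmetry of the
theory. Modular theory nevertheless supplies a generator for it. We use the
theorem of Wiesbrock, as completed by Araki and Zsid\'o \cite{Wiesbrock}.
Suppose ${\cal N}\subset\M$ have a common cyclic and separating vector $\Omega$,
and the modular operator of $\M$ obeys
$\Delta^{-is}{\cal N}\Delta^{is}\subset{\cal N}$ for $s\ge0$. Then there is a
unitary group $V(\lambda)=e^{i\lambda E}$, with $E\ge0$ and $E\Omega=0$, such
that
\beq
{\cal N}=V(1)\M V(-1)~,\qquad
\Delta^{-is}V(\lambda)\Delta^{is}=V(e^{2\pi s}\lambda)~, \label{W}
\eeq
and $V(\lambda)\M V(-\lambda)\subset\M$ for $\lambda\ge0$.

By (i)--(iii) the theorem applies to $\M(1)\subset\M(0)$, because
$\Delta^{-is}\M(1)\Delta^{is}=\M(e^{2\pi s})$. Conjugating the first relation in
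(\ref{W}) by a dilation gives
\beq
\M(\tau)=V(\tau)\M(0)V(-\tau)~,\qquad\tau\ge0~.
\eeq

We now show that
\beq
E \hbox{ commutes with } \bK~,\qquad |\bK|\le E~. \label{spectrum}
\eeq
This is what one expects if both are integrals of the null energy over the
horizon \cite{CTT,Rosso}. We derive it from (i)--(iii) alone.

Let $\Delta_{\tau,\bb}$ be the modular operator of $\M(\tau,\bb)$. It is the
conjugate of $\Delta$ by $G(\bb)V(\tau)$. Using (\ref{W}) and
$\Delta^{is}G(\bb)\Delta^{-is}=G(e^{-2\pi s}\bb)$,
\beq
\Delta_{\tau,\bb}^{is}=G(\bb)\,V\big(\tau(1-e^{-2\pi s})\big)\,
G(-e^{-2\pi s}\bb)\,\Delta^{is}~. \label{flow}
\eeq
For $L>1$ define
\beq
Q_L(\tau,\bb)=\big(1+\Delta_{\tau,\bb}^{1/L}\big)^{-1}
=q\big(L^{-1}\ln\Delta_{\tau,\bb}\big)~,\qquad q(x)=\frac1{1+e^x}~.
\eeq
A smaller algebra has a larger modular operator, in the sense that
$(\lambda+\Delta_{\tau,\bb})^{-1}$ is smaller for every $\lambda>0$
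\cite{Witten}. The function $(1+x^{1/L})^{-1}$ is a positive superposition of
the functions $(\lambda+x)^{-1}$. Hence
\beq
C(\tau,\bb)\subset C(\tau',\bb')\quad\Longrightarrow\quad
Q_L(\tau,\bb)\le Q_L(\tau',\bb')~. \label{mono}
\eeq
We will take two limits of this inequality. In each we use the fact that strong
convergence of unitary groups implies strong convergence of bounded continuous
functions of their generators (\cite{RS}, Theorems VIII.20 and VIII.21).

First hold $\bb$ and a real number $u$ fixed, and let $L\to\infty$. By
(\ref{flow}),
\beq
\Delta_{L+u,\bb}^{is/L}\to G(\bb)V(2\pi s)G(\bb)^\dagger~,
\eeq
and so $Q_L(L+u,\bb)\to G(\bb)q(2\pi E)G(\bb)^\dagger$. Since
$C(L+|\bb|,0)\subset C(L,\bb)$, Eq.~(\ref{mono}) gives
\beq
q(2\pi E)\le G(\bb)\,q(2\pi E)\,G(\bb)^\dagger~.
\eeq
Replacing $\bb$ by $-\bb$ and conjugating by $G(\bb)$ gives the reverse
inequality. Thus $G(\bb)$ commutes with $q(2\pi E)$. Since $q$ is one-to-one, it
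commutes with all the spectral projections of $E$.

Next take a unit vector $\bn$. Now that $V$ and $G$ commute, (\ref{flow}) gives
\beq
\Delta_{L,L\bn}^{is/L}\to V(2\pi s)G(2\pi s\,\bn)
=e^{2\pi is(E-\bn\cdot\bK)}~,
\eeq
while $Q_L(0,0)\to1/2$. Since $C(L,L\bn)\subset C(0,0)$, we find
$q\big(2\pi(E-\bn\cdot\bK)\big)\le1/2$, that is, $E\ge\bn\cdot\bK$. Applied to a
countable dense set of $\bn$, this puts the joint spectrum of $(E,\bK)$ in the
forward cone. Eq.~(\ref{spectrum}) follows.

The expectation value of $E$ is not fixed by the state of the patch, because it
also depends on what lies outside. We can use this freedom to make it small. The
result we need is due to Ceyhan and Faulkner \cite{CF}.\footnote{It is their
Corollary 1. That corollary also assumes a finite relative entropy for the
commutant, which by their Lemmas 1 and 3 can be arranged without changing the
state on $\M(\tau_1)$. See \cite{HL} for another proof under stronger
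hypotheses.} Let $\psi$ be a unit vector with
$\langle\psi|E|\psi\rangle<\infty$ and $S(\tau_1)<\infty$, and let $S$ be
differentiable at $\tau_*>\tau_1$. Then there are unit vectors $\Psi_n$, each
giving the same state as $\psi$ on $\M(\tau_*)$, with
\beq
2\pi\langle\Psi_n|E|\Psi_n\rangle\to-S'(\tau_*)~. \label{ant}
\eeq

Suppose for now that $\omega$ is given on $\M(\tau_1)$ by such a vector $\psi$,
and take $\tau_1<\tau_*<\tau_2$. For $|\bb|=r\le\tau-\tau_2$, both $\M(\tau)$
and $G(\bb)\M(\tau)G(\bb)^\dagger=\M(\tau,\bb)$ lie in $\M(\tau_*)$. So on
$\M(\tau)$ the vector $\Psi_n$ represents $\omega$, and $G(\bb)^\dagger\Psi_n$
represents $\omega_\bb$. The fidelity is at least the real part of their
overlap. Averaging over directions,
\beq
F(\tau,r)\ge\Big\langle\Psi_n\Big|\frac{\sin r|\bK|}{r|\bK|}
\Big|\Psi_n\Big\rangle~.
\eeq

For all $x\ge0$ one has $\sin x\ge x(\pi-x)/\pi$. On $[0,\pi/2]$ this follows by
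integrating $\cos x\ge1-2x/\pi$. It extends to $[0,\pi]$ by the symmetry
$x\to\pi-x$, and beyond $\pi$ it follows from $\sin x\ge\pi-x$. Combining it
with (\ref{spectrum}),
\beq
1-F(\tau,r)\le\frac r\pi\langle\Psi_n|\,|\bK|\,|\Psi_n\rangle
\le\frac r\pi\langle\Psi_n|E|\Psi_n\rangle~.
\eeq
By (\ref{ant}), $1-F(\tau,r)\le-rS'(\tau_*)/2\pi^2$ for almost every $\tau_*$
between $\tau_1$ and $\tau_2$. Since $S$ is monotonic, the integral of $-S'$
over this interval is at most $S(\tau_1)-S(\tau_2)$. Averaging over $\tau_*$
gives (\ref{main}).

It remains to remove the assumption of finite $E$. In the Appendix we show that
any $\omega$ with $S(\tau_1)<\infty$ is the norm limit on $\M(\tau_1)$ of states
$\omega_n$, given by vectors of finite $E$, whose entropies obey
$S_n(\tau_1)\to S(\tau_1)$. The fidelities converge, uniformly in the direction
of $\bb$. Relative entropy is lower semicontinuous \cite{Araki}, so
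$\liminf S_n(\tau_2)\ge S(\tau_2)$. Hence (\ref{main}) survives the limit. This
completes the proof.

\section{Ghost Condensation}
\label{app}

Take the algebras to be generated by observables that are invariant under shifts
of $\phi$. The solution (\ref{condensate}) is preserved by a dilation combined
with such a shift. A state describing it is therefore invariant under $D(s)$ on
these algebras, and $F_t(\beta)$ does not depend on $t$. Since $F_t(\beta)\to1$,
it equals one, and $\omega_\bb=\omega$ for small $\bb$. But
$\langle\partial_\mu\phi\rangle=c\,\partial_\mu t$ is not invariant under
$G(\bb)$ unless $c=0$. Thus no theory obeying (i)--(iii) has a normal state that
is a stationary ghost condensate. No addition of heavy fields can turn the model
of \cite{GLW} into such a theory.

To treat states that are not stationary, we express the bound through an order
parameter. Let $A$ be an observable in $C(e^t,0)$. Let its means in $\omega$ and
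$\omega_\bb$ be $m$ and $m'$, and its standard deviations $\delta$ and
$\delta'$. For vectors $\Psi$ and $\Phi$ that represent the two states,
\beq
(m-m')\langle\Psi|\Phi\rangle=\langle\Psi|(A-m')\Phi\rangle
-\langle(A-m)\Psi|\Phi\rangle~.
\eeq
Put $|\langle\Psi|\Phi\rangle|=\cos\theta$. The vector $(A-m')\Phi$ is
orthogonal to $\Phi$ and has norm $\delta'$, so the first term is at most
$\delta'\sin\theta$ in magnitude. Likewise the second is at most
$\delta\sin\theta$. For an isotropic state we conclude that
\beq
F_t(\beta)\le\frac1{\sqrt{1+R^2}}~,\qquad
R\equiv\frac{|m-m'|}{\delta+\delta'}~. \label{snr}
\eeq

Now let $V_\mu$ be any local vector operator, such as the one that represents
$\partial_\mu\phi$ in the high energy theory. Suppose that in an isotropic state
$\langle V_\mu\rangle=c(t)\,\partial_\mu t$, with $c(t)\to c$. Let $A$ be the
$y_3$ component of $V_\mu$, smeared with a positive function in $C(1,0)$ and
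carried to time $t$ by $D(t)$. By (\ref{time}),
$\partial_3t=-2y_3/(\tau^2-\by^2)$ is strictly monotonic in $y_3$. So for $\bb$
along this axis and fixed small $\beta$, the difference $m-m'$ tends to a
nonzero constant if $c\neq0$. If the fluctuations stay bounded, (\ref{snr})
contradicts $F_t\to1$. Hence $c=0$. This extends the conclusion drawn from
(\ref{GLW}) to fermions, gauge fields and strong coupling.

The bound also says what a temporary condensate costs. Suppose the boost $\beta$
is resolved, meaning $R\ge1$, during $N$ $e$-folds after $t_0+\ell$. From
(\ref{rate}), (\ref{budget}) and (\ref{snr}),
\beq
\sigma\ge5.7\,\frac{1-\beta}{\beta}~,\qquad
N\le0.18\,\frac{\beta}{1-\beta}\,S_0~, \label{cost}
\eeq
where $\sigma$ is evaluated a time $\ell$ earlier. The more sharply the rest
frame is defined, the faster the initial entropy is used up.

The rest of this section interprets (\ref{cost}). It uses estimates, and none of
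the results above depends on it. Normalize $A$ as an average of the physical
gradient of $\phi$, so that $|m-m'|\simeq2\beta c$. If
$\delta'\simeq\delta\ll c$, a boost is resolved at $\beta\simeq\delta/c$, and
\beq
\sigma\gtrsim5.7\,\frac c\delta~. \label{signal}
\eeq
The entropy produced per $e$-fold exceeds the signal to noise ratio of the order
parameter.

With the usual expression for the modular Hamiltonian as a flux through the
horizon \cite{WallGSL,CTT,Rosso}, and restoring $H$,
\beq
\sigma=\frac{8\pi^2}{H^4}\,\overline{(\rho+p)}
+\frac1H\frac{dS_{\rm out}}{dt}~.
\eeq
The bar denotes an exponentially weighted average over about one $e$-fold, and
$S_{\rm out}$ is the entanglement entropy of the patch. The first term is the
growth of the horizon entropy that Einstein's equations would give. So
(\ref{rate}) strengthens the generalized second law, $\sigma\ge0$, by a positive
term whenever there is a preferred frame. In a nearly steady state, maintained
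for example by a slight tilt of the potential, the second term drops out. Then
(\ref{signal}) becomes
\beq
2XP'(X)=\rho+p\gtrsim0.07\,H^4\,\frac c\delta~,
\eeq
a lower bound on the slope that (\ref{GLW}) shows to be positive.

A canonical slowly rolling scalar has $\delta\sim H^2$ and
$\sigma\sim(c/\delta)^2$, so it obeys (\ref{signal}) with room to spare. A ghost
condensate with scale $M$ has $\delta/c\sim(H/M)^{5/4}$ \cite{ghostinf}. It must
produce entropy at a rate of at least order $(M/H)^{5/4}$, whereas the
stationary solution of the effective theory produces none.

\section{Conclusions}

Ghost condensation requires a state that keeps a preferred frame while the
universe settles into de Sitter space. We have shown that in any quantum field
theory with a Bunch--Davies vacuum a preferred frame comes with entropy
production, at a rate bounded below by (\ref{rate}). The coefficient is the same
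in all theories and is approached by a free field. Since a Hubble patch has only
its initial relative entropy to lose, the total Lorentz violation over the
future is bounded by (\ref{budget}). The classical obstruction found in
\cite{GLW} therefore persists nonperturbatively, in a quantitative form.

The result has three limitations. First, the metric is fixed and is exactly de
Sitter in the future of the patch. Backreaction and other expansion laws are not
treated. Second, theories with a fundamental preferred frame, or without a
Bunch--Davies vacuum, are not covered. Third, $S_0$ can be very large, so
(\ref{cost}) does not by itself exclude a condensate that lasts for an
observationally interesting time.

For slow-roll inflation the entropy production is quadratic in the signal to
noise ratio \cite{ADNTV}, while our general bound is linear. The example of
section~\ref{free} shows that (\ref{main}) cannot be improved by a constant
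factor for arbitrary states. We do not know whether homogeneous steady states
always obey a quadratic bound.

\appendix
\section*{Appendix}

Here we construct the approximating states used in section~\ref{proof}. Write
$\M=\M(\tau_1)$. In this Appendix $\Delta$ and $J$ are its modular operator and
conjugation, and $S(\nu)=S(\nu\|\omega_0)_\M$. Let ${\cal D}$ be the convex set
of states with $\nu\le{\rm const}\times\omega_0$. These are the states given by
vectors $B\Omega$ with $B$ in the commutant $\M'$.

The first step is to approximate $\omega$ by states in ${\cal D}$ with
convergent entropy. A result of this kind is obtained by filtering in
\cite{FHSW}. We give a proof by convex duality, using the following standard
facts \cite{OP,DJP}. For Hermitian $h\in\M$, let
$\Omega_h=e^{(\ln\Delta+h)/2}\Omega$, and let $\nu_h$ be the normalized state
that it defines. Then $J\Omega_h=\Omega_h$ and
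\beq
\ln\|\Omega_h\|^2=\max_\nu\,[\nu(h)-S(\nu)]=\nu_h(h)-S(\nu_h)~.
\label{legendre}
\eeq
If a bounded sequence $h_n$ converges strongly to $h$, then
$\Omega_{h_n}\to\Omega_h$ in norm.

Given $h$, obtain such a sequence by Gaussian smearing in modular time. Each
$h_n$ is entire analytic for the modular flow. The Dyson series for
$\Gamma_n=e^{(\ln\Delta+h_n)/2}\Delta^{-1/2}$ therefore converges in norm in
$\M$. So $\Omega_{h_n}=\Gamma_n\Omega=J\Gamma_nJ\Omega$, and
$\nu_{h_n}\in{\cal D}$. Moreover
\beq
\nu_{h_n}(h)-S(\nu_{h_n})=\ln\|\Omega_{h_n}\|^2+\nu_{h_n}(h-h_n)
\to\ln\|\Omega_h\|^2~.
\eeq
Thus the supremum in (\ref{legendre}) is unchanged if $\nu$ is restricted to
${\cal D}$.

Regard $S$ and its restriction to ${\cal D}$ as convex functions on the
Hermitian normal functionals, equal to $+\infty$ off their domains. We have
shown that they have the same Legendre transform. Since $S$ is lower
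semicontinuous, the Fenchel--Moreau theorem makes it the lower semicontinuous
hull of its restriction. Hence there are $\nu_n\in{\cal D}$ with
$\nu_n\to\omega$ in norm and $S(\nu_n)\to S(\omega)$.

The second step is to approximate a state $\nu\in{\cal D}$, given by $B\Omega$,
by states of finite $E$. Take a smooth $g_\epsilon\ge0$ with unit integral and
support in $[0,\epsilon]$, and set
\beq
B_\epsilon=\int d\lambda\,g_\epsilon(\lambda)\,V(-\lambda)BV(\lambda)~.
\eeq
Since $V(\lambda)\M V(-\lambda)\subset\M$ for $\lambda\ge0$, the integrand
commutes with $\M$. So $B_\epsilon\in\M'$ and $\|B_\epsilon\|\le\|B\|$. The
vector
$B_\epsilon\Omega=\int d\lambda\,g_\epsilon(\lambda)e^{-i\lambda E}B\Omega$ lies
in the domain of $E$, and tends to $B\Omega$ as $\epsilon\to0$. The normalized
states converge to $\nu$ in norm, and are bounded by $2\|B\|^2\omega_0$ for
small $\epsilon$. Relative entropy is continuous along a norm convergent
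sequence bounded by a fixed multiple of $\omega_0$ (\cite{Araki}, Theorem 3.7).
So the entropies converge to $S(\nu)$. A diagonal sequence from the two steps
gives the required states $\omega_n$.

\end{document}
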